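# Optimal tripartite photon-phonon-magnon entanglement from phase-matched parametric amplifications

Claude

*Autonomous unpublished manuscript*

## Abstract

Optical and mechanical parametric amplification (OPA and MPA) can strengthen the tripartite entanglement of a cavity-magnon optomechanical system, for which a residual contangle of about 0.12 has been found numerically. Here we determine how far this enhancement can go. We prove that under any control of the cavity and the mechanics, linear or not, the state is the output of one fixed loss channel acting on the magnon. Its transmissivity depends only on the photon-magnon cooperativity $C$, and ideal control reaches every such output. We then solve the linearized dynamics under phase-matched OPA and MPA without a rotating-wave approximation for the optomechanical coupling, and construct periodic pumps that approach the resulting limits. At zero temperature and negligible mechanical damping, the optimal yield of Greenberger-Horne-Zeilinger (GHZ) states is $\log_2[(1+\sqrt{1+C})/2]$ per copy, and the optimal peak residual contangle is $\frac14\ln^2(1+C)$. For the device that gave 0.12, the optimal contangle is 0.98, and pumps of finite strength give 0.83.

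## I. Introduction

Entanglement shared by a microwave photon, a phonon and a magnon would connect three systems with very different uses in a quantum network. It has been predicted in cavity magnomechanics [1] and in cavity-magnon optomechanics [2], but the predicted amounts are small. Intracavity amplification [3] and phase-controlled driving [4] increase them. Wang *et al.* [5] combined an OPA with an MPA and found numerically that the minimum residual contangle, maximized over a modulation period, rises to about 0.12. Dual parametric amplification has since been combined with coherent feedback in a two-mode system [6]. These studies scan chosen families of drives, so they leave open how much a given device can provide.

Several general results bear on this question. Sufficient noise prevents a bilinear coupling from creating entanglement [7,8], although those criteria do not limit its amount above threshold. Berry and Lvovsky [9] characterized optical states by the loss that can be factored out of them, an idea that we adapt to continuous dynamics. The function of the cooperativity that we obtain also appears as an efficiency bound for single-photon sources [10]. Our protocol draws on Bogoliubov-mode engineering [11], on the parametric cancellation of unwanted optomechanical processes [12], and on pulsed operation [13,14]. It also uses the convergence of entanglement in an unstable regime, analyzed for two modes in Ref. [15].

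In this work, we solve the optimization problem for the system of Ref. [5]. We first show that the damped photon-magnon link is equivalent to a single use of a thermal-loss channel, which bounds the entanglement of all reachable states, Gaussian or not. We then derive an exact matching condition between the OPA and the MPA, and show that the matched pumps realize this channel. Finally, we obtain the optimum of three tripartite measures, two of which certify genuine tripartite entanglement for mixed states. All results are analytical, and the quoted numbers are evaluations of closed formulas.

## II. Model and equations of motion of the pumped hybrid system

The cavity mode $a$ couples to a mechanical mode $b$ and a magnon mode $m$. In the frame of the coherent drive ($\hbar=1$),

$$
\begin{aligned}
H={}&\Delta_a a^\dagger a+\omega_b b^\dagger b+\Delta_s m^\dagger m+\lambda(a^\dagger m+m^\dagger a)-g\,a^\dagger a(b+b^\dagger)\\
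&+\big[i\Xi_c(t)a^{\dagger2}+i\Xi_m(t)b^{\dagger2}+i\varepsilon_d(t)a^\dagger+\mathrm{H.c.}\big]+f(t)(b+b^\dagger).
\end{aligned}\tag{1}
$$

Reference [5] takes monochromatic parametric pumps $\Xi_{c,m}$, a constant drive $\varepsilon_d$ and $f=0$. We allow arbitrary waveforms, and we add the classical force $f$ to balance the mean radiation pressure. The state obeys

$$
\dot\rho=-i[H,\rho]+\kappa_a\mathcal D_a^{\bar n}\rho+\kappa_m\mathcal D_m^{\bar n}\rho+\gamma\mathcal D_b^{\bar n_b}\rho,\tag{2}
$$

with $\mathcal D_o^n\rho=(n+1)(2o\rho o^\dagger-\{o^\dagger o,\rho\})+n(2o^\dagger\rho o-\{oo^\dagger,\rho\})$. The nearly degenerate cavity and magnon share the thermal occupation $\bar n$. As usual, master equations are taken to be well posed.

We write $N=2\bar n+1$, $N_b=2\bar n_b+1$, $K=\kappa_a+\kappa_m$, and

$$
C=\frac{\lambda^2}{\kappa_a\kappa_m},\qquad s=\sqrt{1+C},\qquad \eta=\frac{s-1}{s+1}.\tag{3}
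$$

Then $C=4\eta/(1-\eta)^2$ and $s=(1+\eta)/(1-\eta)$.

Any smooth periodic coupling $G(t)=g\langle a\rangle$ can be realized. The choice $f=|G|^2/g$ keeps $\langle b\rangle=0$, the mean $\langle m\rangle$ is the periodic response to $\langle a\rangle$, and the cavity equation then fixes $\varepsilon_d(t)$. Steps in the waveforms are understood as limits of steep ramps. The linearized fluctuations, denoted by the same letters, satisfy

$$
\begin{aligned}
\dot a&=-(\kappa_a+i\Delta_a)a-i\lambda m+iG(b+b^\dagger)+2\Xi_ca^\dagger+\sqrt{2\kappa_a}\,a_{\rm in},\\
\dot b&=-(\gamma+i\omega_b)b+i(Ga^\dagger+G^*a)+2\Xi_mb^\dagger+\sqrt{2\gamma}\,b_{\rm in},\\
\dot m&=-(\kappa_m+i\Delta_s)m-i\lambda a+\sqrt{2\kappa_m}\,m_{\rm in}.
\end{aligned}\tag{4}
$$

Quadratures are defined by $a=(x_a+ip_a)/\sqrt2$, and likewise for $b$ and $m$. The covariance matrix $\sigma$ is normalized to the identity in the vacuum. We call a periodic protocol stable if all Floquet multipliers of Eq. (4) lie inside the unit circle.

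For examples we use the device of Ref. [5]: $\omega_b/2\pi=10$ MHz, $\omega_a/2\pi=10$ GHz, $\lambda=0.5\omega_b$, $\kappa_a=\kappa_m=0.2\omega_b$, $\gamma=10^{-5}\omega_b$, $g=5\times10^{-6}\omega_b$ and $T=10$ mK. It has $C=6.25$, $s=2.6926$, $\eta=0.4584$, negligible $\bar n$, and $N_b=41.7$.

## III. Optimizing the tripartite entanglement with phase-matched pumps

### A. Measures of tripartite entanglement

Let $E_{j|kl}=\ln\|\rho^{T_j}\|_1$ be the logarithmic negativity of mode $j$ with the other two, and let $E_{j|k}$ be that of a reduced pair. For a Gaussian state and a cut with one mode on one side [16],

$$
E=\ln\max\{1,\|\sigma^{-1/2}\tilde\Omega\,\sigma^{-1/2}\|\}.\tag{5}
$$

Here $\tilde\Omega$ is the commutator matrix with the sign of the transposed mode reversed. Equation (5) holds in any linear coordinates, provided that $\sigma$ and $\tilde\Omega$ are both transformed.

The first measure is the minimum residual contangle [17], in the form used in Ref. [5]:

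$$
R=\min_jR_j,\qquad R_j=E_{j|kl}^2-E_{j|k}^2-E_{j|l}^2 .\tag{6}
$$

A positive $R$ shows that all three cuts are entangled, which for mixed states is weaker than genuine tripartite entanglement. We therefore also use the logarithmic form of the genuine multipartite negativity [18],

$$
E_G=\ln\inf_{\rho=\sum_kP_k\rho_k}\sum_kP_k\min_j\|\rho_k^{T_j}\|_1 .\tag{7}
$$

It vanishes on every mixture of states that are each separable across some cut, and $E_G\le E_{m|ab}$.

The third measure is the yield $Y$. This is the asymptotic number of three-qubit GHZ states per copy of $\rho$ that three parties holding $a$, $b$ and $m$ can distill by local operations and classical communication. As in Ref. [5], each measure is evaluated at its peak within a period.

### B. An equivalent loss channel for arbitrary control

By a *control* we mean any operation on the cavity, the mechanics and ancillas attached to them. Nonlinear Hamiltonians, extra dissipation, measurements, feedback and postselection are all allowed. So are coherent displacements of the magnon, which may depend on measurement outcomes. The coupling $\lambda$ and the baths of Eq. (2) stay fixed, and the system starts in undriven equilibrium. Both Eq. (1) and its linearization are special cases.

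Let $\Lambda$ be the channel on the magnon defined by $m\to\sqrt\eta\,m+\sqrt{1-\eta}\,v$, where $v$ is a thermal mode of occupation $\bar n$.

**Theorem 1.** (i) Every state reached under any control has the form

$$
\rho=(\Lambda\otimes\mathrm{id})(\tau)\tag{8}
$$

for some density operator $\tau$. (ii) If arbitrarily fast controls are admitted, every state of this form is approached in trace norm as $\gamma\to0$.

*Proof of (i).* Let $\mathcal L_0$ contain the magnon detuning, the exchange coupling, and the baths of $a$ and $m$. Appendix A proves that

$$
\mathcal L_0\Lambda=\Lambda\mathcal L_0',\tag{9}
$$

where $\mathcal L_0'$ is again a Lindblad generator. Every other term of the dynamics, and every control on $a$, $b$ or the ancillas, commutes with $\Lambda$ because it acts on other modes. A magnon displacement by $\alpha$ after $\Lambda$ equals a displacement by $\alpha/\sqrt\eta$ before it. The initial state is a fixed point of $\Lambda$.

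Now let $\tau$ evolve from that initial state, with $\mathcal L_0'$ in place of $\mathcal L_0$ and with rescaled magnon displacements. This is a physical evolution, so $\tau$ remains a state. By Eq. (9), $\Lambda\tau$ obeys the original dynamics and therefore equals $\rho$. ∎

Part (ii) is proved in Sec. III C. We combine part (i) with three known properties of $\Lambda$:

- The logarithmic negativity of any output is at most $\max\{0,\ln[(1+\eta)/((1-\eta)N)]\}$ [19].
- The channel breaks entanglement when $(1-\eta)N\ge1+\eta$ [20].
- For $\bar n=0$, its entanglement distribution capacity with two-way classical communication is $-\log_2(1-\eta)$ [21].

We have $R\le E_{m|ab}^2$, and each GHZ state supplies one ebit across the cut $m|ab$. Every reachable state therefore obeys

$$
E_G\le E_*,\qquad R\le E_*^2,\qquad E_*\equiv\max\{0,\ln(s/N)\},\tag{10}
$$

$$
Y\le\log_2\frac{1+s}{2}\qquad(\bar n=0).\tag{11}
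$$

For $N\ge s$ the magnon is separable from the rest at all times.

These bounds also hold for the stable periodic states of Eq. (4). Such states are limits of reachable Gaussian states, and for Gaussian states Eq. (8) is a closed condition on $\sigma$.

### C. Exact dynamics under phase-matched OPA and MPA

Set $\Delta_a=\Delta_s=-\omega_b$, take constant real pumps, and put $z=-ia$. Omitting the noise terms, Eq. (4) becomes

$$
\begin{aligned}
\dot m&=(i\omega_b-\kappa_m)m+\lambda z,\\
\dot z&=(i\omega_b-\kappa_a)z-\lambda m+G(b^\dagger+b)-2\Xi_cz^\dagger,\\
\dot b^\dagger&=(i\omega_b-\gamma)b^\dagger+G(z-z^\dagger)+2\Xi_mb .
\end{aligned}\tag{12}
$$

For the combination $q_0=m+\ell z-\beta b^\dagger$, with $\ell,\beta>0$, this gives

$$
\begin{aligned}
\dot q_0={}&i\omega_bq_0-(\kappa_m+\lambda\ell)m+(\lambda-\kappa_a\ell-\beta G)z+(\ell G+\gamma\beta)b^\dagger\\
&+(\beta G-2\ell\,\Xi_c)z^\dagger+(\ell G-2\beta\,\Xi_m)b .
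\end{aligned}\tag{13}
$$

The second line contains the counter-rotating terms. The OPA cancels one and the MPA cancels the other, and both vanish only if

$$
4\,\Xi_c\Xi_m^*=G^2.\tag{14}
$$

We have restored the phases here, so the pump phases must differ by $2\arg G$. Equation (14) is an exact matching condition for the two amplifications.

We now choose

$$
\ell^2=\frac{\eta\kappa_m}{\kappa_a},\qquad \Gamma=s\kappa_m,\qquad 2\Xi_c=sK,\qquad 2\Xi_m=\Gamma-\gamma,\qquad \beta^2=\ell^2\frac{\Xi_c}{\Xi_m},\tag{15}
$$

with $\gamma<\Gamma$ and $G=2\sqrt{\Xi_c\Xi_m}$. Since $\lambda\ell=\kappa_m(s-1)$ and $\lambda/\ell=\kappa_a(s+1)$, Eq. (13) closes:

$$
\dot q_0=(i\omega_b-\Gamma)q_0+\sqrt{2\kappa_m}\,m_{\rm in}+\ell\sqrt{2\kappa_a}\,z_{\rm in}-\beta\sqrt{2\gamma}\,b_{\rm in}^\dagger .\tag{16}
$$

From any initial covariance, $\langle q_0^2\rangle\to0$ and

$$
\langle\{q_0,q_0^\dagger\}\rangle\to(1-\eta)N(1+\epsilon),\qquad
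\epsilon=\frac{\gamma N_b\,(s-1)K}{2N\kappa_a(\Gamma-\gamma)} .\tag{17}
$$

We also have $\beta^2-\ell^2\ge\eta$, with equality at $\gamma=0$.

At $\gamma=0$ the whole system can be solved. Define three independent bosonic modes $m$, $c$, $d$ and a normalized mode $q$ by

$$
c^\dagger=\frac{\beta b^\dagger-\ell z}{\sqrt\eta},\qquad d=\frac{\beta z-\ell b^\dagger}{\sqrt\eta},\qquad q=\frac{m-\sqrt\eta\,c^\dagger}{\sqrt{1-\eta}} .\tag{18}
$$

Using $G=\beta\Gamma/\ell$ and $\beta^2\kappa_m=\ell^2K$, Eq. (12) turns into a cascade:

$$
\begin{aligned}
\dot q&=(i\omega_b-\Gamma)q+\sqrt{2\Gamma}\,\frac{m_{\rm in}+\sqrt\eta\,z_{\rm in}}{\sqrt{1+\eta}},\\
\dot d&=(i\omega_b-K)d-s\kappa_ad^\dagger-\mu q+\sqrt{2K}\,z_{\rm in},\\
\dot c^\dagger&=(i\omega_b+\Gamma)c^\dagger+(\text{terms linear in }q,d)+\text{noise},
\end{aligned}\tag{19}
$$

where $\mu=2\sqrt{\Gamma K\eta/(1+\eta)}$.

Thus $q$ relaxes to the thermal state of occupation $\bar n$, while $c$ is amplified. In the Wigner distribution, the part of $c(0)$ that is uncorrelated with $q(0)$ and $d(0)$ is nondegenerate and never reaches $q$ or $d$. The covariance of $c$, even conditioned on $q$ and $d$, therefore grows at least as $e^{2\Gamma t}$ in both quadratures.

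*Proof of Theorem 1(ii).* Apply the linear dynamics (15), which is an allowed control, until $q$ has relaxed. Prepare the desired $\tau$ on fresh ancillas, with a mode $m'$ standing in for the magnon. Measure the two commuting quadratures of $m'-c^\dagger$, and displace the magnon by $\sqrt\eta$ times the outcome, as in continuous-variable teleportation [22]. The magnon becomes

$$
m+\sqrt\eta\,(m'-c^\dagger)=\sqrt\eta\,m'+\sqrt{1-\eta}\,q .
$$

Finally, swap the remaining part of $\tau$ into $a$ and $b$. The mode $q$ is independent of $\tau$, and its state tends to the thermal state in trace norm when $\gamma\to0$ and then $t\to\infty$. The resulting state therefore tends to Eq. (8). ∎

### D. Approaching the limits in a stable periodic state

The optimal tripartite entanglement needs neither measurements nor ancillas. Let $\mathcal R$, $\mathcal E$ and $\mathcal Y$ be the suprema of the peak values of $R$, $E_G$ and $Y$ over all detunings and stable periodic waveforms in Eq. (4).

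**Theorem 2.** For $0<\gamma<s\kappa_m$,

$$
E_*-\ln(1+\epsilon)\le\mathcal E\le E_*,\qquad
\big[\max\{0,E_*-\ln(1+\epsilon)\}\big]^2\le\mathcal R\le E_*^2 .\tag{20}
$$

For $\bar n=0$ and fixed $\bar n_b$,

$$
\lim_{\gamma\to0}\mathcal Y=\log_2\frac{1+\sqrt{1+C}}{2}.\tag{21}
$$

*Proof.* The upper bounds are Eqs. (10) and (11). For the lower bounds in Eq. (20) we may assume $E_*>\ln(1+\epsilon)$. Each period has three stages:

1. The matched pumps (15) act for a time $t_1$.
2. Two optional weak squeezing kicks (Appendix C) are followed by a short optomechanical pulse of area $\chi=2\int G\,dt$. The peak is evaluated at the end of this stage.
3. All pumps are off for a time $t_3$.

*Stability.* The propagator of stage 3 has norm at most $\exp[-\min(\gamma,\kappa_a,\kappa_m)t_3]$. For fixed stages 1 and 2, the protocol is therefore stable once $t_3$ is large. As $t_3\to\infty$, the periodic state at the start of stage 1 tends to equilibrium.

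As the duration of the pulse shrinks at fixed area, it acts as

$$
p_a'=p_a+\chi x_b,\qquad p_b'=p_b+\chi x_a,\tag{22}
$$

with the other quadratures unchanged. All the lower bounds below are continuous in $\sigma$. We may thus choose $t_1$, then $\chi$, then the pulse durations, and finally $t_3$.

*Genuine negativity.* Let $X$ and $P$ be linear combinations of quadratures with $[X,P]=iw$. Write $w=w_a+w_b+w_m$, where $w_j$ is the contribution of mode $j$. If $V$ is their $2\times2$ covariance matrix in a Gaussian state, with $V_{11}=\mathrm{Var}X$, Appendix B shows that

$$
E_G\ge\ln\frac{\min_j|w-2w_j|}{2\sqrt{\det V}} .\tag{23}
$$

Take $X+iP=\sqrt2\,q_0$ at the end of stage 1. In terms of the variables after the pulse,

$$
X=x_m+\ell p_a'-(\beta+\chi\ell)x_b,\qquad P=p_m-(\ell+\chi\beta)x_a+\beta p_b' .
$$

Hence $w_m=1$, $w_a=\ell^2+\chi\ell\beta$ and $w_b=-\beta^2-\chi\ell\beta$.

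For $\chi\ge(1-\ell^2)/(\ell\beta)$ we have $w_a\ge1$, and the minimum in Eq. (23) is $|w-2w_m|=1+\beta^2-\ell^2\ge1+\eta$. Weak kicks leave $w$ and $w_m$ unchanged and keep the coefficient of $\chi$ nonzero, so the same holds with kicks for large $\chi$. Equation (17) now gives $\mathcal E\ge\ln(s/N)-\ln(1+\epsilon)$.

*Residual contangle.* Stage 2 leaves $E_{m|ab}$ unchanged, and $E_{m|ab}\ge E_G$. Appendix C proves that, as $\chi\to\infty$, $E_{m|a}$ and $E_{m|b}$ tend to zero while $R_a$ and $R_b$ diverge. Thus $R\to E_{m|ab}^2$, which completes Eq. (20).

*GHZ yield.* Let $S$ denote von Neumann entropy in bits. If $S(a|b)<0$, state merging transfers $a$ to the holder of $b$ by local operations and classical communication. It preserves the correlations with $m$ and leaves $-S(a|b)$ ebits per copy between the two holders [23]. Hashing then gives $-S(m|ab)$ ebits per copy between the holders of $b$ and $m$ [24]. One ebit of each kind makes a GHZ state, so

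$$
Y\ge\min\{-S(a|b),\,-S(m|ab)\}.\tag{24}
$$

The finite-dimensional theorems apply after a local Fock-space truncation. The entropies converge as the cutoff is removed because the energy is finite [25].

The pulse leaves $S(ab)$ and $S(m|ab)$ unchanged, whereas $S(b)$ grows as $\log_2\chi$. For large $\chi$, only the second entry of Eq. (24) matters.

To bound it, let $\gamma\to0$ at fixed $t_1$, and define $h^\dagger=\sqrt{1-\eta}\,c^\dagger-\sqrt\eta\,q$. The pair $(q,h)$ is a Bogoliubov transform of $(m,c)$. Strong subadditivity and subadditivity give

$$
-S(m|ab)\ge S(c)-S(mc)\ge S(c)-S(h)-S(q).
$$

As $t_1\to\infty$, the covariance of $c$ diverges in both quadratures while that of $q$ stays bounded. Hence $S(c)-S(h)\to-\log_2(1-\eta)$, and

$$
\liminf_{\gamma\to0}\mathcal Y\ge\log_2\frac{1+s}{2}-S_{\rm th}(\bar n),\tag{25}
$$

where $S_{\rm th}(n)=(n+1)\log_2(n+1)-n\log_2n$. The right side is the reverse coherent information of $\Lambda$ [26]. At $\bar n=0$ it meets Eq. (11). ∎

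For the example device, $\epsilon=1.3\times10^{-3}$. Stage 1 alone, which uses only finite pumps, is evaluated in Appendix D. The results are:

| Measure | Ref. [5] | Stages 1 and 3 only ($\gamma\to0$, long $t_1$) | Optimum over all pumps |
|---|---|---|---|
| $R$ | about 0.12 | 0.830 | between 0.978 and 0.982 |
| $E_G$ | not evaluated | at least 0.81 | between 0.989 and 0.991 |
| $Y$ | not evaluated | at least 0.59 | 0.885 ($\gamma\to0$) |

Theorem 2 also fixes the tolerance to thermal noise. Genuine tripartite entanglement is reachable whenever $N(1+\epsilon)<s$, and no control can produce it when $N\ge s$. For this device the critical temperature lies between 0.59 K and 0.62 K.

## IV. Discussion and Conclusion

The matched pumps for the example are $G=0.76\omega_b$, $\Xi_c=0.54\omega_b$ and $\Xi_m=0.27\omega_b$. The parametric amplitudes exceed the largest value, $0.1\omega_b$, used in Ref. [5], and we have not determined the optimum under that cap. A constant real $\Xi_m$ adds $\Xi_m(x_bp_b+p_bx_b)$ to the Hamiltonian. Up to a local shear that fixes $x_b$, this softens the spring by the fraction $4\Xi_m^2/\omega_b^2$, here 29%.

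Stage 1 is unstable on its own, so the optimum is a peak value and is not sustained throughout the period. The passive reset used in the proof is slow, but any stage with a stable drift matrix, such as sideband cooling, can replace it. Approaching $\mathcal R$ and $\mathcal Y$ by our construction requires increasingly strong pulses. For $\mathcal E$, a short pulse of area $\chi=0.84$ suffices in the example.

The upper bounds hold for the nonlinear Hamiltonian, whereas Theorem 2 uses the linearized equations, as Ref. [5] does. As an order-of-magnitude estimate, linearization needs fluctuation occupations well below $\kappa_a/g=4\times10^4$. This suggests precooling the mechanics and taking $t_1\approx6/\omega_b$, for which $e^{2\Gamma t_1}\approx640$ and $e^{-2Kt_1}<0.01$.

Theorem 1 also shows what could improve a device further. Non-Gaussian operations and heralding on the cavity and mechanics cannot exceed Eqs. (10) and (11). One must raise $C$, change the baths, or act on the magnon beyond displacements. In particular, recovering part of the cavity output reduces the $\kappa_a$ that enters $C$. At $\bar n>0$, Eq. (25) is only a lower bound, and the exact optimal yield remains open.

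In conclusion, a damped magnon coupled to a controlled cavity is equivalent to one use of a loss channel fixed by the cooperativity. Phase-matched OPA and MPA realize this channel, and a short optomechanical pulse spreads its entanglement over all three modes. The resulting residual contangle, genuine negativity and zero-temperature GHZ yield approach the largest values allowed by any control as the mechanical damping becomes negligible. For the device of Ref. [5], the optimal residual contangle is about eight times the reported value.

## Appendix A: Factoring the loss channel out of the dynamics

For $j\in\{m,a\}$, let $o_j$ be the annihilation operator and define $J_j\rho=(\bar n+1)o_j\rho-\bar n\rho\,o_j$. For a $2\times2$ matrix $A$ and Hermitian $\rho$, put

$$
\mathcal L[A]\rho=\sum_{jk}A_{jk}[o_j^\dagger,J_k\rho]+\mathrm{H.c.}
$$

Write $A=-iF-B$ with $F$ and $B$ Hermitian. Expanding the commutators gives

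$$
\begin{aligned}
\mathcal L[A]\rho={}&-i\sum_{jk}F_{jk}[o_j^\dagger o_k,\rho]\\
&+\sum_{jk}B_{jk}\big[(\bar n+1)(2o_k\rho o_j^\dagger-\{o_j^\dagger o_k,\rho\})+\bar n(2o_j^\dagger\rho o_k-\{o_ko_j^\dagger,\rho\})\big].
\end{aligned}
$$

This is a Lindblad generator whenever $B\ge0$. In particular, $\mathcal L_0=\mathcal L[A]$ with

$$
A=\begin{pmatrix}-\kappa_m-i\Delta_s&-i\lambda\\-i\lambda&-\kappa_a\end{pmatrix}.
$$

Represent $\rho$ by the operator-valued function

$$
\Phi(\xi)=e^{N|\xi|^2/2}\,\mathrm{Tr}_m\big[\rho\,e^{\xi m^\dagger-\xi^*m}\big].
$$

In this representation, $\Lambda$ is the dilation $\Phi(\xi)\to\Phi(\sqrt\eta\,\xi)$. The commutator $[m^\dagger,\cdot\,]$ is multiplication by $-\xi^*$, and $J_m$ is $-\partial/\partial\xi^*$. Therefore

$$
J_m\Lambda=\sqrt\eta\,\Lambda J_m,\qquad [m^\dagger,\Lambda\tau]=\eta^{-1/2}\Lambda[m^\dagger,\tau].
$$

It follows that $\mathcal L[A]\Lambda=\Lambda\mathcal L[A']$. The matrix $A'$ has the same diagonal as $A$, with $A'_{am}=-i\lambda\sqrt\eta$ and $A'_{ma}=-i\lambda/\sqrt\eta$. Its dissipative part is

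$$
B'=\begin{pmatrix}\kappa_m&\dfrac{i\lambda(1-\eta)}{2\sqrt\eta}\\[2mm]-\dfrac{i\lambda(1-\eta)}{2\sqrt\eta}&\kappa_a\end{pmatrix}.
$$

The trace is positive, and $\det B'=\kappa_a\kappa_m[1-C(1-\eta)^2/4\eta]=0$ by Eq. (3). Hence $B'\ge0$, which proves Eq. (9).

## Appendix B: Lower bound on the genuine negativity

Equation (23) is a quantitative version of the variance criteria of Refs. [27]. Subtract the means of $X$ and $P$, and apply a real transformation of unit determinant that makes $V=v\mathbb 1$, with $v=\sqrt{\det V}$. This preserves each $w_j$.

For $u>0$, let $O_u$ be the operator with Weyl symbol $\exp[-u(X^2+P^2)]$. Its mean in the Gaussian state is $1/(1+2uv)$. Mehler's formula gives

$$
O_u=\frac1{1+u|w|}\left(\frac{1-u|w|}{1+u|w|}\right)^{\hat n},
$$

where $\hat n$ is the number operator of the normalized pair $(X,P)$. Thus $\|O_u\|=1/(1+u|w|)$, which also holds for $w=0$.

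Transposing mode $j$ reverses $p_j$ in the symbol and replaces $w$ by $w-2w_j$. Let $\tilde w=\min_j|w-2w_j|$. For any state $\rho_k$, Gaussian or not, and any $j$,

$$
\mathrm{Tr}(\rho_kO_u)=\mathrm{Tr}(\rho_k^{T_j}O_u^{T_j})\le\frac{\|\rho_k^{T_j}\|_1}{1+u\tilde w}.
$$

Averaging over a decomposition of $\rho$ gives $e^{E_G}\ge(1+u\tilde w)/(1+2uv)$. The limit $u\to\infty$ is Eq. (23).

## Appendix C: Residual contangle after the pulse

Let $\sigma$ be the covariance just before the pulse, with $E_{m|ab}>0$, and put $M=\sigma^{-1}$. The block label $p$ stands for $(p_a,p_b)$, and $m$ stands for $(x_m,p_m)$.

We first arrange that $M_{pm}\ne0$. Suppose that it vanishes. The state is not a product across $m|ab$, so one of the rows $x_a$, $x_b$ has a nonzero entry in the magnon columns. Short OPA and MPA kicks with imaginary amplitudes act on each of the two modes as

$$
(x,p)\to(x\cosh r+p\sinh r,\;p\cosh r+x\sinh r).
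$$

They mix the $x$ rows of $M$ into the $p$ rows, so any small $r\neq0$ makes $M_{pm}\neq0$.

*Pairs containing the magnon.* Describe the pair $(m,a)$ after the pulse by $(x_m,p_m,x_a,p_a'/\chi)$. As $\chi\to\infty$, its covariance tends to the positive definite covariance $\sigma_0$ of $(x_m,p_m,x_a,x_b)$. Its transposed commutator matrix tends to $-\Omega_m\oplus0$, where $\Omega_m$ is the magnon commutator matrix.

The uncertainty relation for these four variables reads $\sigma_0\pm i(\Omega_m\oplus0)\ge0$. The norm in Eq. (5) thus has a limit of at most one, and $E_{m|a}\to0$. The same argument gives $E_{m|b}\to0$.

*Cuts separating $a$ from $b$.* Express $\tilde\Omega$ in the variables before the pulse. By Eq. (22), its only $\chi$-dependent entries are $\tilde\Omega_{p_ap_b}=-\tilde\Omega_{p_bp_a}=\pm2\chi$. Equation (5) and the triangle inequality then give

$$
E_{a|bm},\;E_{b|am}=\ln\!\big(2\chi\sqrt{\det M_{pp}}\big)+O(1/\chi),
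$$

$$
E_{a|b}=\ln\!\big(2\chi\sqrt{\det M'_{pp}}\big)+O(1/\chi).
$$

Here $M'_{pp}=M_{pp}-M_{pm}M_{mm}^{-1}M_{mp}$ is the corresponding block of the inverse covariance of the reduced pair. Since $M_{pm}\ne0$, we have $0<\det M'_{pp}<\det M_{pp}$. Both $R_a$ and $R_b$ therefore grow as $\ln(\det M_{pp}/\det M'_{pp})\ln\chi$, as claimed.

## Appendix D: Long-time entanglement under constant matched pumps

Take $\gamma=0$, and suppose that

$$
\vartheta\equiv\frac{s\kappa_a}{\sqrt{K^2+\omega_b^2}}<1,
$$

so that $d$ is stable in Eq. (19).

The source of $\langle\{q^\dagger,d\}\rangle$ is $-\mu\langle\{q^\dagger,q\}\rangle+\mu N$, where the second term comes from the shared noise. It vanishes once $q$ is thermal, and the source of $\langle qd\rangle$ vanishes as well. The two modes thus become uncorrelated, and $d$ has the covariance of an isolated detuned amplifier, with eigenvalues $N/(1\pm\vartheta)$.

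The covariances between $c$ and $(q,d)$ are $o(e^{\Gamma t})$, while the conditional covariance of $c$ grows at least as $e^{2\Gamma t}$. In the coordinates $(q,d,c)$, block inversion therefore gives $\sigma^{-1}\to\sigma_{qd}^{-1}\oplus0$.

A common phase rotation of $(m,z,b^\dagger)$ is a local operation, and we use it to diagonalize the covariance of $d$. The two quadrature sectors of $(q,d)$ then have inverse covariances $M_\pm=N^{-1}\mathrm{diag}(1,1\pm\vartheta)$.

Write $(q,d)^T=u_mm+u_az+u_bb^\dagger$. Transposing mode $j$ turns the commutator matrix between the two sectors into $W_j=\mathbb 1-2\zeta_ju_ju_j^T$, where $\zeta_m=\zeta_a=1$ and $\zeta_b=-1$. Equation (5) becomes

$$
e^{2E_{j|kl}}=\max\{1,\lambda_{\max}(M_+W_jM_-W_j)\}.
$$

Tracing out mode $l$ takes a Schur complement of $\sigma^{-1}$. This retains only the combination of $q$ and $d$ along the unit vector $o\perp u_l$, so

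$$
e^{E_{j|k}}=\max\left\{1,\frac{|o^TW_jo|}{\sqrt{(o^TM_+^{-1}o)(o^TM_-^{-1}o)}}\right\}.
$$

For the example device, $N=1$ and $\vartheta=1/2$. With $y=(s-1)/2=0.8463$,

$$
u_m=(\sqrt{1+y},0),\qquad u_a=(\sqrt y,\sqrt2),\qquad u_b=-(\sqrt{2y},1).
$$

For $j=a$, the matrix $M_+W_jM_-W_j$ has trace $(1-2y)^2+16y+27/4$ and determinant $\frac34(3+2y)^2$. For $j=b$, these are $(1+4y)^2+16y+27/4$ and $\frac34(3+4y)^2$. For $j=m$, its largest eigenvalue is $s^2$. We obtain

$$
E_{m|ab}=0.9905,\qquad E_{a|bm}=1.4964,\qquad E_{b|am}=1.8283,
$$

$$
E_{m|a}=0,\qquad E_{m|b}=0.3887,\qquad E_{a|b}=0.9548 .
$$

Hence $(R_m,R_a,R_b)=(0.830,\,1.328,\,2.280)$.

For the genuine negativity, apply Eq. (23) to the mode $(3q+d)/\sqrt{10}$. It has $\min_j|w-2w_j|=2.323$ and $2\sqrt{\det V}=1.031$, so $E_G\ge0.81$.

For the yield, $b^\dagger=\sqrt2\,c^\dagger+d$ implies $S(b)-S(c)\to1$. Since $S(ab)\le S(c)+S(d)$, in the limit

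$$
-S(a|b)\ge1-S_{\rm th}\!\left(\tfrac1{\sqrt3}-\tfrac12\right)>0.59 .
$$

The bound on $-S(m|ab)$ from Sec. III D is 0.885, so Eq. (24) gives $Y\ge0.59$.
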